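\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\numberwithin{equation}{section}
\subjclass[2020]{35Q35, 76W05}
\keywords{MHD equations, degenerate viscosity, global small solution, decay estimate}

\begin{document}
\title[MHD with viscosity in one direction]{On global small solutions to the non-resistive MHD equations with viscosity in only one direction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lin--Xu--Zhang and Xu--Zhang constructed global solutions of the non-resistive incompressible MHD equations near a uniform magnetic field, assuming full viscosity and an admissible initial field. When the viscosity is degenerate, the known results in $\R^3$ require magnetic diffusion in additional directions. We prove that no magnetic diffusion is needed. In $\R^2$ and $\R^3$, viscosity in a single direction not parallel to the background field gives global solutions for small admissible data, with the optimal $L^2$ decay rate. If the magnetic field diffuses in that same direction, the admissibility condition can be dropped.
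\end{abstract}
\maketitle

\section{Introduction}

We study the incompressible MHD equations in $\R^d$, $d=2,3$, with a degenerate viscosity:
\begin{equation}\label{mhd}
\left\{
\begin{array}{l}
\p_tu+u\cdot\na u+\D u+\na p=B\cdot\na B,\\
\p_tB+u\cdot\na B+\kappa\D B=B\cdot\na u,\\
{\rm div}\,u={\rm div}\,B=0,\qquad (u,B)|_{t=0}=(u_0,e_1+b_0).
\end{array}
\right.
\end{equation}
Here $u$ is the velocity, $p$ the total pressure and $B=e_1+b$ the magnetic field. The operator $\D=-\sum\nu_{ij}\p_i\p_j$ is given by a constant symmetric matrix $\nu\ge0$, and $\kappa\ge0$ is a constant. The case of main interest is
\begin{equation}\label{model}
d=3,\qquad \kappa=0,\qquad \D=-\p_3^2 .
\end{equation}
It couples a perfectly conducting field to the Navier--Stokes equations with viscosity in one direction. For those equations alone, global existence for small data is, as far as we know, open.

Two extreme cases of (\ref{mhd}) are well understood. For $\nu=0$, Bardos--Sulem--Sulem \cite{BSS} obtained global solutions from the separation of Alfv\'en waves. Their result was extended to equal or nearly equal isotropic viscosity and resistivity in \cite{CL,HXY,WZ}. For $\D=-\Delta$ and $\kappa=0$, Lin--Xu--Zhang \cite{LXZ} ($d=2$) and Xu--Zhang \cite{XZ} ($d=3$) proved global existence under an admissibility condition of the form
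\begin{equation}\label{adm0}
\int_\R b_0(Y(\tau))\,d\tau=0\quad\text{along the integral curves $Y$ of $e_1+b_0$};
\end{equation}
see also \cite{CHZ}. This condition was later removed in \cite{RWXZ,AZ}, and decay rates were studied further in \cite{DZ,Wan}.

Between these extremes, the missing viscosity has been compensated by magnetic diffusion. In $\R^3$, Wu--Zhu \cite{WuZ} treated horizontal viscosity with vertical magnetic diffusion. Lin--Wu--Zhu \cite{LWZ} treated viscosity in one direction with magnetic diffusion in two; see also \cite{LWZZ}. In two dimensions, Suo--Jiu \cite{SJ} considered the non-resistive system with horizontal viscosity on $\mathbb T\times\R$ for symmetric data, and Wu--Yan--Zhu--Zhu \cite{WYZZ} recently considered horizontal dissipation on $\R^2$. We know of no global result in $\R^3$ with a nonzero degenerate viscosity and no magnetic diffusion.

Our only assumption on the viscosity is that
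\begin{equation}\label{hyp}
\nu\ \text{ is not a scalar multiple of }\ e_1\otimes e_1 .
\end{equation}
We call $b_0$ \emph{admissible}, with potential $\phi_0:\R^d\to\R^d$, if
\begin{equation}\label{adm}
b_0=(e_1+b_0)\cdot\na\phi_0 .
\end{equation}
For decaying $\phi_0$ this is the integrated form of (\ref{adm0}). It says that the map $x\mapsto x-\phi_0(x)$ straightens the initial field to $e_1$. It holds for $b_0=0$, and for every field obtained from $e_1$ by a small localized incompressible deformation. Put
$$\|v\|_{\mathcal X^N}=\|v\|_{H^N}+\|v\|_{W^{N,1}},\qquad \beta=\tfrac14\min\{{\rm rank}\,\nu,\,2\}.$$

\begin{thm}\label{t1}
Let $d\in\{2,3\}$, $\kappa=0$, let $N\ge8000$ be an integer, and assume (\ref{hyp}). There are $\e_0,C>0$ with the following property. If $u_0,b_0$ are divergence free, (\ref{adm}) holds and
$$\e:=\|(u_0,b_0,\phi_0)\|_{\mathcal X^N}\le\e_0,$$
then (\ref{mhd}) has a unique solution $(u,b)\in C([0,\infty);H^N)$. For all $t\geq0$,
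\begin{equation}\label{res}
\begin{gathered}
\|(u,b)(t)\|_{H^N}\le C\e\jb t^{C\e},\qquad \|(u,b)(t)\|_{H^{N-1}}\le C\e,\\
\|(u,b)(t)\|_{L^2}\le C\e\jb t^{-\beta}.
\end{gathered}
\end{equation}
\end{thm}

\begin{thm}\label{t2}
Let $d,N,\nu$ be as above and $\kappa>0$. Then the same conclusions hold for all divergence free data for which $\e:=\|(u_0,b_0)\|_{\mathcal X^N}$ is sufficiently small, without (\ref{adm}).
\end{thm}

\begin{rem}
(1) Theorem \ref{t1} covers (\ref{model}), horizontal viscosity in $\R^3$ with a background field in any direction, and $\D=-\p_2^2$ in $\R^2$. No symmetry is assumed.\\
(2) Theorem \ref{t2} removes one of the two directions of magnetic diffusion used in \cite{LWZ}, and Theorem \ref{t1} removes both. In exchange, our data are smoother and integrable. We have not tried to make $N$ small.\\
(3) For degenerate $\nu$ the exponent $\beta$ in Theorem \ref{t1} is optimal; see Section \ref{sharp}.
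\end{rem}

\begin{rem}
Two questions are left open. We do not remove (\ref{adm}) when $\kappa=0$, and we do not treat a viscosity acting exactly along $e_1$.
\end{rem}

Let us explain why neither classical approach applies. The Els\"asser fields $z^\pm=u\pm b$ solve
\begin{equation}\label{els}
(\p_t\mp\p_1)z^\pm+z^\mp\cdot\na z^\pm+\na p=-\D(u\pm\kappa b).
\end{equation}
For (\ref{model}), the Lipschitz norm of a linear solution decays only like $t^{-1/2}$, far from the integrability on which the fully viscous theory rests. On the other hand, the viscosity converts each of $z^+$, $z^-$ into the other. This destroys the two separate moving weights used in \cite{CL,HXY}.

As in the work of Wan \cite{Wan} on the fully viscous 2D system, the linear part is analyzed region by region in frequency. There the worst nonlinear term is handled by using the induction equation to write the velocity as a time derivative of a potential of $b$. We make a similar substitution, exactly and in both dimensions, by means of the back-to-labels map $x-\phi$ (cf.\ \cite{Co}). The result is a damped wave equation
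$$\p_t^2\phi-\p_1^2\phi+\D\p_t\phi=F$$
with constant coefficients. We split its solution into two travelling fronts, a standing diffusion wave and faster decaying remainders. The slowly decaying products in $F$ pair waves of different speeds, so $F$ is integrable in space and time. Finally we close the $H^N$ estimate with a weight in the spirit of Alinhac \cite{Al}. The weight is built from $F$ itself and is the \emph{same} for $z^+$ and $z^-$, so the viscous term keeps its sign.

\begin{proof}[Proof of Theorems \ref{t1} and \ref{t2}]
We may assume $\e>0$. Since $\D\ge0$ commutes with derivatives, the usual energy method (as in \cite[Chapter 3]{MB}) gives a unique maximal solution in $C([0,T^*);H^N)$. Moreover, $T^*<\infty$ is possible only if its $H^N$ norm is unbounded. Fix
$$\delta=\tfrac1{30},\qquad n=\lfloor N/2\rfloor+1,\qquad k=n+20 .$$
In Section \ref{rep} we define a source term $F$ on $[-1,T^*)$, whose values for $t<0$ encode the data. Set
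$$f(t)=\|F(t)\|_{W^{k,1}},\qquad A=A(T)=\e+\int_{-1}^T\jb t^\delta f(t)\,dt .$$
The function $A(T)$ is continuous on $[0,T^*)$, and $A(0)\lesssim\e$. We claim that there is $A_*>0$, independent of $T$, such that $A(T)\le A_*$ implies, for $0\le t\le T$,
\begin{align}
\|(u,b)(t)\|_{L^2}&\lesssim\int_{-1}^t\jb{t-\tau}^{-\beta}f(\tau)\,d\tau,\label{c1}\\
\|(u,b)(t)\|_{H^N}&\lesssim\e\jb t^{CA},\label{c2}\\
\int_0^T\jb t^\delta f(t)\,dt&\lesssim A^2.\label{c3}
\end{align}
These are proved in Sections \ref{dec}, \ref{ene} and \ref{sou}, respectively. By (\ref{c3}), $A\lesssim\e+A^2$. For small $\e$, continuity then gives $A(T)\lesssim\e$ for all $T<T^*$. Now (\ref{c2}) yields $T^*=\infty$ and the $H^N$ bound.

The $L^2$ norm of $(u,b)$ does not increase. Hence, by (\ref{c1}),
$$t\|(u,b)(t)\|_{L^2}\le\int_0^t\|(u,b)(t')\|_{L^2}\,dt'\lesssim\e(1+t)^{1-\beta},$$
which gives the $L^2$ bound. By interpolation, $\|(u,b)(t)\|_{H^{N-1}}\lesssim\e\jb t^{C\e-\beta/N}\le\e$.
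\end{proof}

Section \ref{pre} introduces adapted coordinates and two elementary lemmas, which are proved in the Appendix. Section \ref{rep} derives the representation of solutions. Section \ref{dec} contains the linear and multilinear estimates, Section \ref{ene} the energy estimate, and Section \ref{sou} the estimate on $F$.

\medskip
\noindent{\bf Notations.} Constants, including those implicit in $\lesssim$ and $\approx$, may depend on $d,\nu,\kappa,N$, but not on $T$ or $\e$. We write $\jb t=(1+|t|^2)^{1/2}$, and $|v|_j=\sum_{|a|\le j}|\p_x^av|$ for the pointwise size of $j$ derivatives. The Leray projector is $\PP$.

\section{Preliminaries}\label{pre}

Let $\alpha\ge0$ be the largest number such that $\nu'=\nu-\alpha e_1\otimes e_1\ge0$. By maximality, $e_1$ is not in the range of $\nu'$. By (\ref{hyp}), $\ell={\rm rank}\,\nu'\ge1$. Write $\nu'=\sum_{j\le\ell}v_j\otimes v_j$ and complete $e_1,v_1,\dots,v_\ell$ to a basis $e_1,v_1,\dots,v_{d-1}$. In the coordinates $x=se_1+\sum y_jv_j$,
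$$\p_s=\p_1,\qquad \D=-\sum_{j=0}^\ell D_j^2,\qquad D=(D_0,\dots,D_\ell)=(\sqrt\alpha\,\p_s,\p_{y_1},\dots,\p_{y_\ell}).$$
Components of vectors are not transformed, and Sobolev norms in $x$ and in $(s,y)$ are equivalent. If $\xi=(\sigma,\eta)$ is dual to $(s,y)$, the symbol of $\D$ is
$$m=\alpha\sigma^2+\mu,\qquad \mu=\eta_1^2+\dots+\eta_\ell^2 .$$
We use the spaces $X_q=L^q_s(L^2_y)$ and the profiles
$$\Theta_L(s)=L^{-1}\jb{s/L}^{-3/2},\qquad L>0.$$

\begin{lemma}\label{lp}
For integers $j\ge0$ and $0\le j_1<j_2<j_3$, and for $L\ge1$,
\begin{gather}
\|\PP\,{\rm div}\,v\|_{W^{j,1}}\lesssim\|v\|_{W^{j+2,1}},\label{leray}\\
\|v\|_{W^{j_2,1}}\lesssim L^{j_2-j_1}\|v\|_{W^{j_1,1}}+L^{j_2-j_3}\|v\|_{W^{j_3,1}}.\label{interp}
\end{gather}
\end{lemma}

\begin{lemma}\label{theta}
(1) The convolution of $\Theta_L$ and $\Theta_{L'}$ is at most $C\Theta_{L+L'}$.\\
(2) Let $\Lambda:\R\to[1,\infty)$ be such that $\Lambda^2$ has Lipschitz constant at most $L_0\ge1$. Let $\theta\in\{0,2\delta\}$, $c_*\in\{1,2\}$ and $s_0\in\R$. Then
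$$\big\|\Lambda(t)^\theta\,\Theta_{\Lambda(t)}(c_*t-s_0)\big\|_{L^{1/(1-\theta)}_t(\R)}\le C(L_0).$$
\end{lemma}

\section{The representation of solutions}\label{rep}

For a family of operators $P(t)$ we write $(P*F)(t)=\int_{-1}^tP(t-\tau)F(\tau)\,d\tau$. The two fronts are propagated by
$$S^\pm(t)=\exp\big(\pm t\p_s-\tfrac{1+\kappa}2\,t\D\big).$$

\subsection{The case $\kappa=0$}
Let $\phi\in C([0,T^*);H^N)$ solve
$$\p_t\phi+u\cdot\na\phi=u,\qquad\phi(0)=\phi_0,$$
and put $M=I-\na\phi$, so that $Mv=v-v\cdot\na\phi$. The map $x-\phi$ is transported by $u$, and $B\cdot\na$ commutes with $\p_t+u\cdot\na$. Thus $MB=B\cdot\na(x-\phi)$ is also transported. By (\ref{adm}) it equals $e_1$ initially, hence for all times. This means $Mb=\p_s\phi$. Therefore
\begin{equation}\label{phiz}
\p_t\phi=Mu,\qquad Z^\pm:=(\p_t\pm\p_s)\phi=Mz^\pm .
\end{equation}
Apply $\p_t-\p_s$ to $Z^+$, and use (\ref{els}) and $(\p_t-\p_s)M=-\na(Mz^-)$. Adding $\D\p_t\phi=\D(Mu)$, we obtain
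\begin{equation}\label{wave}
\p_t^2\phi-\p_s^2\phi+\D\p_t\phi=F,
\end{equation}
where
\begin{equation}\label{F}
F=-M\PP(z^-\cdot\na z^+)-z^+\cdot\na(Mz^-)+(\D M)u-2\sum_j(D_jM)D_ju .
\end{equation}

For $-1\le t<0$ we set $\phi=\zeta(t)\big(\phi_0+tM(0)u_0\big)$, where $\zeta$ is smooth, vanishes near $-1$ and equals $1$ near $0$. On this interval we define $F$ by (\ref{wave}), so that $f\lesssim\e$ there. Both $\phi$ and $\p_t\phi$ are continuous across $t=0$. Hence $\phi=K*F$, with
$$\widehat K(t,\xi)=\frac{e^{\lambda_+t}-e^{\lambda_-t}}{\lambda_+-\lambda_-},\qquad\lambda_\pm=\frac{-m\pm\sqrt{m^2-4\sigma^2}}2 .$$
Define the diffusion wave operator $J$ by
$$\widehat J(t,\xi)=\mathbf 1_{\{t\ge1,\ \mu t\ge1\}}\,e^{-\sigma^2t/\mu},$$
and the remainders by
$$R^\pm=(\p_t\pm\p_s)K-S^\pm,\qquad R^0=\p_tK-\tfrac12(S^++S^-),\qquad R^1=\D K-J .$$
With $h^\pm=S^\pm*F$, $g=J*F$ and $r^\bullet=R^\bullet*F$, we have
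\begin{equation}\label{split}
Z^\pm=h^\pm+r^\pm,\qquad\p_t\phi=\tfrac12(h^++h^-)+r^0,\qquad\D\phi=g+r^1 .
\end{equation}

\subsection{The case $\kappa>0$}
Here no potential is needed. Put $Z^\pm=z^\pm$ and $F=(F^+,F^-)$, where $F^\pm=-\PP(z^\mp\cdot\na z^\pm)$. By (\ref{els}), $z=(z^+,z^-)$ satisfies
$$\p_t\widehat z=\big(\mathbb B-\tfrac{1+\kappa}2m\big)\widehat z+\widehat F,\qquad
\mathbb B=\begin{pmatrix}i\sigma&\frac{\kappa-1}2m\\ \frac{\kappa-1}2m&-i\sigma\end{pmatrix}.$$
On $[-1,0)$ we set $z=(1+t)z(0)$ and define $F$ by this equation. Let $R^+,R^-$ be the two rows of the linear propagator minus ${\rm diag}(S^+,S^-)$. Then the first identity in (\ref{split}) holds, with $h^\pm=S^\pm*F^\pm$ and $r^\pm=R^\pm*F$.

In both cases $f$ is bounded on compact subintervals of $[-1,T^*)$; see (\ref{high}) below. From now on, statements involving $\phi,M,K,J,g,R^0,R^1$ refer only to $\kappa=0$.

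\subsection{The symbols}
We divide the frequency space into
$$\Omega_1=\{|\sigma|\ge m\},\qquad\Omega_2=\{m/4<|\sigma|<m\},\qquad\Omega_3=\{|\sigma|\le m/4\}.$$
For a small constant $c>0$, let
$$\A=\frac m{m+|\sigma|}e^{-cmt},\qquad\W_j=\mathbf 1_{\Omega_3}\Big(\frac{|\sigma|}m\Big)^je^{-c\sigma^2t/m}\quad(j=0,1,2).$$

\begin{prop}\label{sym}
Let $t\ge1$. Then
$$m|\widehat K|\lesssim\A+\W_0,\qquad|\widehat{R^\pm}|\lesssim\A+\W_1,\qquad|\widehat{R^0}|\lesssim\A+\W_2 .$$
If $\alpha|\sigma|\le1$, then also $|\widehat{R^1}|\lesssim\A+\W_1$.
\end{prop}

\begin{proof}
Let first $\kappa=0$.

(1) In $\Omega_1$ we have $\widehat K=e^{-mt/2}\omega^{-1}\sin\omega t$, where
$$\omega=\sqrt{\sigma^2-m^2/4}\approx|\sigma|,\qquad0\le|\sigma|-\omega\le m^2/|\sigma| .$$
Hence $m\widehat K$, $\p_t\widehat K-e^{-mt/2}\cos\sigma t$ and $\sigma\widehat K-e^{-mt/2}\sin\sigma t$ are all bounded by $C\frac m{|\sigma|}(1+mt)e^{-mt/2}\lesssim\A$.

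(2) In $\Omega_2$ we have ${\rm Re}\,\lambda_\pm\le-m/16$ and $|\lambda_\pm|\le m$. Thus $|\widehat K|\le te^{-mt/16}$. Since $\p_t\widehat K=e^{\lambda_-t}+\lambda_+\widehat K$, each of $m\widehat K$, $\sigma\widehat K$, $\p_t\widehat K$ and $\widehat{S^\pm}$ is $O(e^{-cmt})=O(\A)$.

In $\Omega_1\cup\Omega_2$, on the support of $\widehat J$, we have $mt\ge1$ and $|\sigma|/m\ge1/4$. Therefore
$$\widehat J\le e^{-(\sigma/m)^2mt}\le e^{-\sigma^2/(2m^2)}e^{-mt/32}\lesssim\A .$$
This proves all assertions outside $\Omega_3$.

(3) In $\Omega_3$ we have $\A\approx e^{-cmt}$, $\lambda_-\le-m/2$, and
$$\frac m{\lambda_+-\lambda_-}=1+O\Big(\frac{\sigma^2}{m^2}\Big),\qquad
\lambda_+=-\frac{\sigma^2}m\Big(1+O\Big(\frac{\sigma^2}{m^2}\Big)\Big)\le-\frac{\sigma^2}m .$$
So $\widehat{S^\pm}$ and the terms containing $e^{\lambda_-t}$ are $O(\A)$. The terms containing $e^{\lambda_+t}$ in $m\widehat K$, $\sigma\widehat K$, $\p_t\widehat K$ are $O(\W_0)$, $O(\W_1)$, $O(\W_2)$, respectively.

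If also $\alpha|\sigma|\le1$, then $0\le1-\mu/m\le|\sigma|/m\le1/4$. Hence $|\lambda_++\sigma^2/\mu|\lesssim|\sigma|^3/m^2$, and the mean value theorem gives
$$m\widehat K=e^{-\sigma^2t/\mu}+O(\A+\W_1).$$
This proves the bound on $\widehat{R^1}$ when $\mu t\ge1$. When $\mu t<1$ we have $\A\approx1$, and the bound follows as well.

Now let $\kappa>0$. The Hermitian part of $\mathbb B-\frac{1+\kappa}2m$ has eigenvalues $-m$ and $-\kappa m$. This gives $|\widehat{R^\pm}|\lesssim\A$ for $|\sigma|\le(1+\kappa)m$. For larger $|\sigma|$ we have
$$e^{t\mathbb B}=\cos\omega t+\omega^{-1}\mathbb B\sin\omega t,\qquad\omega^2=\sigma^2-(1-\kappa)^2m^2/4,$$
and the argument of (1) applies.
\end{proof}

\section{Decay estimates and multilinear estimates}\label{dec}

\subsection{Decay of the remainders}

\begin{lemma}\label{rem}
The estimate $\|P(t)v\|_{X}\lesssim\jb t^{-\rho}\|v\|_{W^{10,1}}$ holds for $t\ge0$, with the following values of $\rho$:
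$$
\begin{array}{c|ccccc}
P&K&DK&R^\pm,\ R^1&R^0&DR^0\\ \hline
X=X_2&-&1/5&7/10&7/10&1\\
X=X_\infty&0&1/2&1&6/5&-
\end{array}
$$
\end{lemma}

\begin{proof}
For a symbol $Q$ and $q=1,2$, let
$$[Q]_q=\big\|\,\|\jb\xi^{-10}Q\|_{L^q_\sigma}\big\|_{L^2_\eta}.$$
We have $|\widehat v|\lesssim\jb\xi^{-10}\|v\|_{W^{10,1}}$. By Plancherel's theorem, it suffices to bound $[\widehat P]_2$ for $X_2$, and $[\widehat P]_1$ for $X_\infty$. For $t\le1$ all the symbols are $O(\jb\xi^2)$, so let $t\ge1$.

On the set $\alpha|\sigma|>1$ we have $m\gtrsim1$ and $\sigma^2/m\gtrsim\jb\xi^{-2}$. There $\widehat J$ and $m^\theta\W_j$, $-1\le\theta\le1/2$, are $O(\jb\xi^5t^{-2})$, which is acceptable. We may therefore restrict $\W_j$ to the set $\alpha|\sigma|\le1$, where $m\approx\mu$ on its support. Scaling in $\sigma$ gives
$$\|m^\theta\W_j\|_{L^q_\sigma}\lesssim\mu^{\theta+1/q}\jb{\mu t}^{-\frac j2-\frac1{2q}} .$$
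Since $\ell\ge1$, every power of $\mu$ with exponent greater than $-1/4$ is locally square integrable in $\eta$. Thus
\begin{equation}\label{Wb}
[m^\theta\W_j]_q\lesssim t^{-\rho}\qquad\text{if }\ 0\le\rho\le\tfrac j2+\tfrac1{2q}\ \text{ and }\ \rho<\theta+\tfrac1q+\tfrac14 .
\end{equation}

For $\A$ we use the two bounds
\begin{align*}
m^\theta\A&\lesssim t^{-1-\theta}\,\frac{e^{-c\mu t/2}}{\mu+|\sigma|}&&(\theta\ge-1),\\
m^\theta\A&\lesssim t^{-\frac12-\theta}\Big(\frac{\mu^{1/2}}{\mu+|\sigma|}+\sqrt\alpha\Big)e^{-c\mu t/2}&&(\theta\ge-\tfrac12).
\end{align*}
We have $\int\jb\sigma^{-2}(\mu+|\sigma|)^{-1}d\sigma\lesssim\mu^{-1/20}$. The parenthesis in the second line, multiplied by $\jb\sigma^{-2}$, is bounded in $L^2_\sigma$ uniformly in $\mu$. Taking the $L^2_\eta$ norm, we find in the respective ranges of $\theta$
\begin{equation}\label{Ab}
[m^\theta\A]_1\lesssim t^{-\frac65-\theta},\qquad[m^\theta\A]_2\lesssim t^{-\frac34-\theta}.
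\end{equation}
The symbol of $D$ has modulus $m^{1/2}$. By Proposition \ref{sym}, the five columns follow from (\ref{Wb}) and (\ref{Ab}) with
$$(\theta,j)=(-1,0),\ (-\tfrac12,0),\ (0,1),\ (0,2),\ (\tfrac12,2).\qedhere$$
\end{proof}

\subsection{The fronts and the diffusion wave}

\begin{lemma}\label{front}
Let $v^\sharp(s)=\int|v|_{10}(s,y)\,dy$. For $t\ge0$,
\begin{align}
\|S^\pm(t)v(s,\cdot)\|_{L^2_y}&\lesssim\jb t^{-\frac14}\int\Theta_{\sqrt{1+\alpha t}}(s\pm t-s')v^\sharp(s')\,ds',\label{S1}\\
\|J(t)v(s,\cdot)\|_{L^2_y}&\lesssim\int\Theta_{\sqrt{1+t}}(s-s')v^\sharp(s')\,ds',\label{J1}
\end{align}
and
\begin{equation}\label{S2}
\jb t^{\frac34}\|DS^\pm(t)v\|_{X_1}+\jb t^\beta\|S^\pm(t)v\|_{L^2}\lesssim\|v\|_{W^{10,1}} .
\end{equation}
Moreover,
\begin{equation}\label{S3}
|S^\pm(t)v(s,y)|\lesssim
\begin{cases}\jb t^{-1/2}v^\sharp(s\pm t),&\alpha=0,\\ \jb t^{-1}\|v\|_{W^{10,1}},&\alpha>0.\end{cases}
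\end{equation}
\end{lemma}

\begin{proof}
The operator $S^\pm(t)$ is composed of three factors: a translation in $s$, the convolution in $s$ with a Gaussian of variance $(1+\kappa)\alpha t$ (the identity if $\alpha=0$), and the multiplier $e^{-(1+\kappa)\mu t/2}$. By the Fourier transform in $y$, the last factor maps $W^{4,1}_y$ to $L^2_y$ with norm $O(\jb t^{-1/4})$, and to $L^\infty_y$ with norm $O(\jb t^{-1/2})$. This gives (\ref{S3}) for $\alpha=0$.

Write $v$ as the convolution in $s$ of $\frac12e^{-|s|}$ with $(1-\p_s^2)v$. Lemma \ref{theta}(1) then gives (\ref{S1}), and (\ref{S3}) for $\alpha>0$. For $t\ge1$, each $D_j$ gains $t^{-1/2}$ when it falls on the corresponding Gaussian. For $t\le1$ we let it fall on $v$. This proves the first bound in (\ref{S2}). The second is Plancherel's theorem, since $m$ is a nonnegative quadratic form of the same rank as $\nu$.

For fixed $\eta$ and $t\ge1$, the kernel of $J(t)$ in $s$ is at most $(\mu/t)^{1/2}e^{-\mu s^2/(4t)}$. By scaling in $\eta_1,\dots,\eta_\ell$,
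$$\big\|\jb\eta^{-10}(\mu/t)^{1/2}e^{-\mu s^2/(4t)}\big\|_{L^2_\eta}\lesssim t^{-1/2}\jb{s/\sqrt t}^{-1-\ell/2}\le\Theta_{\sqrt t}(s).$$
Minkowski's inequality gives (\ref{J1}).
\end{proof}

We apply these lemmas to the derivatives of $F$. Write $v\in\OO(X;\rho)$ if
$$\big\||v(t)|_{n+2}\big\|_X\lesssim\int_{-1}^t\jb{t-\tau}^{-\rho}f(\tau)\,d\tau\qquad(0\le t\le T).$$
Since $k=n+20$, there are enough derivatives to turn each bound in $X_\infty$ into a bound in $L^\infty$ by Sobolev embedding in $y$. We also use $\|\Theta_L\|_{L^{4/3}}\approx L^{-1/4}$, and we interpolate the two bounds for $R^0$. With $r$ denoting any of $r^\pm,r^0,r^1$, we get
\begin{equation}\label{list}
\begin{gathered}
h^\pm\in\OO(X_1;\tfrac14),\qquad Dh^\pm\in\OO(X_1;\tfrac34),\qquad g\in\OO(X_{4/3};\tfrac18),\\
r\in\OO(X_2;\tfrac7{10})\cap\OO(X_\infty\cap L^\infty;1),\\
r^0\in\OO(X_4;\tfrac{19}{20}),\qquad Dr^0\in\OO(X_2;1),\\
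D\phi\in\OO(X_2;\tfrac15)\cap\OO(X_\infty\cap L^\infty;\tfrac12).
\end{gathered}
\end{equation}
The bound for $K$ gives $\|\phi\|_{W^{n+3,\infty}}\lesssim A$. So if $A_*$ is small, $M$ is invertible and
\begin{equation}\label{Minv}
|M|_{n+2}+|M^{-1}|_{n+2}\lesssim1,\qquad|z^\pm|_j\approx|Z^\pm|_j\quad(j\le n+2).
\end{equation}
Now (\ref{c1}) follows from (\ref{split}), (\ref{S2}) and (\ref{list}), because $\beta<7/10$.

For later use, put
$$\mathfrak f(\tau,s)=\int|F|_{k-1}(\tau,s,y)\,dy .$$
By the fundamental theorem of calculus in $s$,
\begin{equation}\label{frak}
\|\mathfrak f(\tau,\cdot)\|_{L^1}+\|\mathfrak f(\tau,\cdot)\|_{L^\infty}\lesssim f(\tau).
\end{equation}

\subsection{Multilinear estimates}
For two or three functions, define
$$\mathcal N(v_1,v_2,\dots)=\int_0^T\!\!\int_{\R^d}\jb t^{2\delta}\prod_i|v_i|_{n+2}\,dx\,dt .$$
The weight is distributed by means of
\begin{equation}\label{peetre}
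\jb t^{2\delta}\lesssim\jb{\tau_1}^\delta\jb{t-\tau_1}^\delta\jb{\tau_2}^\delta\jb{t-\tau_2}^\delta .
\end{equation}
We begin with waves that travel at different speeds.

\begin{lemma}\label{cross}
$\mathcal N(h^+,h^-)+\mathcal N(h^\pm,g)\lesssim A^2$.
\end{lemma}

\begin{proof}
Use the Cauchy--Schwarz inequality in $y$. By (\ref{S1}) and (\ref{J1}), the $i$-th factor is bounded by an integral against $\mathfrak f(\tau_i,s_i)\,d\tau_i\,ds_i$ over $\tau_i\le t$. Fix the two points $(\tau_i,s_i)$. By Lemma \ref{theta}(1), the integral in $s$ of the product of the two profiles is at most $C\Theta_{\Lambda(t)}(c_*t-s_0)$. Here $s_0$ does not depend on $t$,
$$\Lambda(t)^2=2+\alpha(t-\tau_1)_++\alpha'(t-\tau_2)_+,$$
and $(c_*,\alpha')$ equals $(2,\alpha)$ for $(h^+,h^-)$ and $(1,1)$ for $(h^\pm,g)$.

We have $\iint\jb\tau^\delta\mathfrak f\,ds\,d\tau\lesssim A$. In view of (\ref{peetre}), it remains to bound the following two integrals over $t\ge\max(\tau_1,\tau_2)$, uniformly in all parameters:
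\begin{gather*}
\int\jb{t-\tau_1}^{\delta-\frac14}\jb{t-\tau_2}^{\delta-\frac14}\Theta_{\Lambda(t)}(2t-s_0)\,dt,\\
\int\jb{t-\tau_1}^{\delta-\frac14}\jb{t-\tau_2}^{\delta}\,\Theta_{\Lambda(t)}(t-s_0)\,dt .
\end{gather*}
The first is bounded by Lemma \ref{theta}(2) with $\theta=0$. In the second, $\jb{t-\tau_2}^\delta\lesssim\Lambda^{2\delta}$. Since $\jb\cdot^{\delta-1/4}\in L^{15}=L^{1/(2\delta)}$, H\"older's inequality and Lemma \ref{theta}(2) with $\theta=2\delta$ finish the proof.
\end{proof}

\begin{lemma}\label{multi}
If $A\le1$, then
$$\mathcal N(Z^+,Z^-)+\mathcal N(\D\phi,\p_t\phi)+\mathcal N(D\phi,D\p_t\phi)+\mathcal N(D\phi,D\phi,\p_t\phi)\lesssim A^2 .$$
\end{lemma}

\begin{proof}
Suppose that $v_i\in\OO(Y_i;\rho_i)$, where the product of the spaces $Y_i$ embeds in $L^1$, each $\rho_i\ge\delta$, and $\sum\rho_i>1+2\delta=16/15$. Then $\mathcal N(v_1,v_2,\dots)\lesssim A^2$. This follows from (\ref{peetre}) and the inequality
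$$\int_\R\prod_i\jb{t-\tau_i}^{-\theta_i}dt\le\sum_i\int_\R\jb{t-\tau_i}^{-\sum_j\theta_j}dt\lesssim1,$$
which holds when $\theta_i\ge0$ and $\sum\theta_i>1$.

Insert (\ref{split}) in the four expressions. Apart from the products in Lemma \ref{cross}, only the following occur, where $h$ is $h^+$ or $h^-$. The exponents come from (\ref{list}).
$$
\begin{array}{l|l|l}
\text{factors}&\text{spaces}&\sum\rho_i\\ \hline
h,\ r&X_1,\ X_\infty&5/4\\
r,\ r&X_2,\ X_2&7/5\\
g,\ r^0&X_{4/3},\ X_4&43/40\\
D\phi,\ Dh&X_\infty,\ X_1&5/4\\
D\phi,\ Dr^0&X_2,\ X_2&6/5\\
D\phi,\ D\phi,\ h&L^\infty,\ X_\infty,\ X_1&5/4\\
D\phi,\ D\phi,\ r^0&L^\infty,\ X_2,\ X_2&7/5
\end{array}
$$
Every sum exceeds $16/15$.
\end{proof}

\section{Weighted energy estimate in $H^N$}\label{ene}

In this section we prove (\ref{c2}) and, for $\kappa=0$,
\begin{equation}\label{phiN}
\|\phi(t)\|_{H^N}\lesssim\e\jb t^2 .
\end{equation}

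\subsection{The weight}
Let $\gamma(t)=\int_{-1}^t\jb{t-\tau}^{-1}f(\tau)\,d\tau$. Then
\begin{equation}\label{gam}
\int_0^t\gamma(t')\,dt'\lesssim A\log(2+t).
\end{equation}
If $\alpha>0$, set $\varrho_\pm=0$. If $\alpha=0$, set
$$\varrho_\pm(s)=\int_{-1}^T\mathfrak f(\tau,s\mp\tau)\,d\tau .$$
By (\ref{frak}), $\|\varrho_\pm\|_{L^1}+\|\varrho_\pm\|_{L^\infty}\lesssim A$. When $\alpha=0$, (\ref{S3}), (\ref{frak}) and the Cauchy--Schwarz inequality give
$$|h^\pm|_n\lesssim\int_{-1}^t\jb{t-\tau}^{-\frac12}\,\mathfrak f\big(\tau,s\pm(t-\tau)\big)\,d\tau\lesssim\big(\gamma(t)\varrho_\pm(s\pm t)\big)^{1/2}.$$
When $\alpha>0$, (\ref{S3}) gives $|h^\pm|_n\lesssim\gamma$. Also $|r^\pm|_n\lesssim\gamma$ by (\ref{list}). Below, $\varrho_\pm$ stands for $\varrho_\pm(s\pm t)$. By (\ref{Minv}), in all cases
\begin{equation}\label{point}
|z^\pm|_n\lesssim(\gamma\varrho_\pm)^{1/2}+\gamma .
\end{equation}

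Define
$$w(t,s)=\exp\Big(-\frac1A\int_{-\infty}^{s+t}\varrho_+(s')\,ds'-\frac1A\int_{s-t}^\infty\varrho_-(s')\,ds'\Big).$$
Then
\begin{equation}\label{w}
w\approx1,\qquad|\na w|\lesssim1,\qquad Dw=0,\qquad(\p_t\mp\p_s)w=-\tfrac2A\varrho_\mp w .
\end{equation}
Indeed, $D$ contains only $y$-derivatives if $\alpha=0$, and $w=1$ if $\alpha>0$.

\subsection{The estimate of (\ref{c2})}
Put
\begin{gather*}
E=\sum_\pm\sum_{|a|\le N}\int w|\p^az^\pm|^2dx,\qquad
\mathcal G=\sum_\pm\sum_{|a|\le N}\int w\varrho_\mp|\p^az^\pm|^2dx,\\
\mathcal Q=\sum_\pm\big\||z^\pm|_n|z^\mp|_N\big\|_{L^2}.
\end{gather*}
By (\ref{point}), $\mathcal Q\lesssim(\gamma\mathcal G)^{1/2}+\gamma E^{1/2}$.

Apply $\p^a$ to (\ref{els}), multiply by $w\p^az^\pm$, integrate and sum. (At top order this is justified by Friedrichs mollifiers.) Since both signs carry the same weight and $Dw=0$, the dissipative terms add up to
$$2\sum_{|a|\le N}\int w\big(|D\p^au|^2+\kappa|D\p^ab|^2\big)dx\ge0,$$
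and we discard them. Using (\ref{w}) and ${\rm div}\,z^\pm=0$, we find
$$\frac12E'+\frac1A\mathcal G\le\sum_\pm\sum_{|a|\le N}(I_1+I_2+I_3),$$
where
\begin{gather*}
I_1=\frac12\int(z^\mp\cdot\na w)|\p^az^\pm|^2dx,\qquad I_2=-\int w\,[\p^a,z^\mp\cdot\na]z^\pm\cdot\p^az^\pm dx,\\
I_3=\int\p^ap\ \na w\cdot\p^az^\pm dx .
\end{gather*}

Clearly $|I_1|\lesssim\mathcal QE^{1/2}$. Each term of the commutator is a derivative of $z^+$ times a derivative of $z^-$. Both orders are at most $N$ and their sum is at most $N+1$, so one of them is at most $n$. Hence $|I_2|\lesssim\mathcal QE^{1/2}$. Finally $p=(-\Delta)^{-1}\sum\p_i\p_j(z_i^+z_j^-)$, so $\|p\|_{H^N}\lesssim\mathcal Q$ and $|I_3|\lesssim\mathcal QE^{1/2}$. Altogether,
$$\frac12E'+\frac1A\mathcal G\le C(\mathcal G+\gamma E).$$
For small $A_*$ the term $C\mathcal G$ is absorbed. Gronwall's inequality and (\ref{gam}) give (\ref{c2}).

\subsection{The estimate of (\ref{phiN})}
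By (\ref{phiz}),
$$(\p_t-\p_s)\phi+z^-\cdot\na\phi=z^- .$$
For $|a|\le N$, (\ref{point}) and $|\phi|_n\lesssim A$ imply
$$|z^-||\p^a\phi|+\big|[\p^a,z^-\cdot\na]\phi\big|\lesssim|z^-|_n|\phi|_N+|z^-|_N|\phi|_n\lesssim(\varrho_-+\gamma)|\phi|_N+|z^-|_N .$$
Let $E_\phi=\sum_{|a|\le N}\int w|\p^a\phi|^2dx$, and let $\mathcal G_\phi$ be the same sum with $w\varrho_-$ in place of $w$. The preceding computation now gives
$$\frac12E_\phi'+\frac1A\mathcal G_\phi\le C\big(\mathcal G_\phi+\gamma E_\phi+E^{1/2}E_\phi^{1/2}\big).$$
By (\ref{gam}) and (\ref{c2}), $E_\phi^{1/2}\lesssim\e\jb t^{1+CA}$. This proves (\ref{phiN}) if $A_*$ is small.

\section{The estimate on $F$ and proof of (\ref{c3})}\label{sou}

\subsection{Low derivatives}
Let $\kappa=0$. By (\ref{phiz}),
$$u=M^{-1}\p_t\phi,\qquad D_ju=M^{-1}\big(D_j\p_t\phi-(D_jM)u\big).$$
Insert these in (\ref{F}), and write $z^-\cdot\na z^+$ in divergence form. By (\ref{leray}) and (\ref{Minv}),
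\begin{align*}
\|F\|_{W^{n,1}}\lesssim\int\Big(&|Z^+|_{n+2}|Z^-|_{n+2}+|\D\phi|_{n+1}|\p_t\phi|_n\\
&+|D\phi|_{n+1}|D\p_t\phi|_n+|D\phi|_{n+1}^2|\p_t\phi|_n\Big)dx .
\end{align*}
For $\kappa>0$ the same bound holds with the first term alone. In both cases Lemma \ref{multi} gives
\begin{equation}\label{low}
\int_0^T\jb t^{2\delta}\|F(t)\|_{W^{n,1}}\,dt\lesssim A^2 .
\end{equation}

\subsection{High derivatives}
Products of two $H^j$ functions belong to $W^{j,1}$. Moreover,
$$\|M\|_{W^{N-3,\infty}}\lesssim1+\|\phi\|_{H^N},\qquad\|Mz^-\|_{H^{N-2}}\lesssim(1+\|\phi\|_{H^N})\|z^-\|_{H^N}.$$
Hence (\ref{F}) and (\ref{leray}) give, for $t\ge0$ and without any smallness assumption,
\begin{equation}\label{high}
\|F\|_{W^{N-3,1}}\lesssim(1+\|\phi\|_{H^N})\|(u,b)\|_{H^N}^2+\|\phi\|_{H^N}\|u\|_{H^N}.
\end{equation}
For $\kappa>0$ this holds with $\phi$ replaced by $0$. If $A_*$ is small, (\ref{c2}) and (\ref{phiN}) bound the right side by $C\e^2\jb t^4$.

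\subsection{Proof of (\ref{c3})}
Apply (\ref{interp}) with $(j_1,j_2,j_3)=(n,k,N-3)$ and $L=\jb t^{\delta/20}$. Since $N\ge8000$, we have $N-3-k\ge3600$, so $L^{k-(N-3)}\le\jb t^{-6}$. Therefore
$$\jb t^\delta f(t)\lesssim\jb t^{2\delta}\|F(t)\|_{W^{n,1}}+\e^2\jb t^{\delta-2}.$$
Integrating, and using (\ref{low}) and $\e\le A$, we obtain (\ref{c3}). This completes the proof of Theorems \ref{t1} and \ref{t2}.

\subsection{Optimality of the decay rate}\label{sharp}
Let $\kappa=0$ and let $\nu$ be degenerate, so that $\beta={\rm rank}\,\nu/4$. Fix a divergence free Schwartz field $U$ such that $\widehat U$ does not vanish identically on the subspace $\{m=0\}$. Then $\|S^+(t)U\|_{L^2}\gtrsim\jb t^{-\beta}$; here constants may depend on $U$.

Take $(u_0,b_0,\phi_0)=(\theta U,0,0)$ with $\theta>0$ small. The times $\tau<0$ contribute $\theta(S^++R^+)(t)U$ to $Z^+$, and $\int_0^\infty f\,d\tau\lesssim\theta^2$ by (\ref{c3}). By monotonicity of the energy and Lemmas \ref{rem} and \ref{front}, for $t\ge1$,
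$$\|(u,b)(t)\|_{L^2}\gtrsim\frac1t\int_t^{2t}\|Z^+(t')\|_{L^2}\,dt'\ge c\theta t^{-\beta}-C\theta t^{-7/10}-C\theta^2t^{-\beta}.$$
For small $\theta$ and large $t$, the right side is at least $\frac c2\theta t^{-\beta}$.

\appendix
\section{}

\begin{proof}[Proof of Lemma \ref{lp}]
Let $P_\lambda$, $\lambda\in2^{\mathbb Z}$, be the Littlewood--Paley projections. They satisfy $\|P_\lambda v\|_{L^1}\lesssim\jb\lambda^{-j}\|v\|_{W^{j,1}}$. The symbol of $\PP\,{\rm div}$ is smooth away from the origin and homogeneous of degree one. Hence
$$\|P_\lambda\PP\,{\rm div}\,v\|_{L^1}\lesssim\lambda\jb\lambda^{-2}\|v\|_{W^{2,1}} .$$
Summing in $\lambda$, and applying the result to derivatives of $v$, gives (\ref{leray}). For (\ref{interp}), start from
$$\|v\|_{W^{j_2,1}}\lesssim\|v\|_{L^1}+\sum_{\lambda\ge1}\lambda^{j_2}\|P_\lambda v\|_{L^1},$$
and use $j=j_1$ for $\lambda\le L$ and $j=j_3$ for $\lambda>L$.
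\end{proof}

\begin{proof}[Proof of Lemma \ref{theta}]
(1) By symmetry and scaling we may assume $L\le L'=1$. The integral $\int\Theta_L(s')\Theta_1(s-s')\,ds'$ is bounded, so let $|s|\ge1$. If $|s'|\le|s|/2$, then $\Theta_1(s-s')\lesssim|s|^{-3/2}$. Otherwise $\Theta_L(s')\lesssim|s|^{-3/2}$. In each case the other factor has a bounded integral.

(2) Let $t_*=s_0/c_*$ and $\Lambda_*=\Lambda(t_*)$. On the set $|t-t_*|\le\Lambda_*^2/(2L_0)$ we have $\Lambda\approx\Lambda_*$. This set therefore contributes at most
$$C\Lambda_*^\theta\|\Theta_{\Lambda_*}\|_{L^{1/(1-\theta)}}\le C .$$
On its complement, $|t-t_*|\ge1/(2L_0)$ and $\Lambda^2\le3L_0|t-t_*|$. There the function is at most
$$C\Lambda^{\theta+\frac12}|t-t_*|^{-\frac32}\le C(L_0)|t-t_*|^{\frac\theta2-\frac54},$$
which is bounded and integrable on that set.
\end{proof}

\end{document}
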